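# Extremal types for Gaussian processes with vanishing correlations and the maximal deviation of projection density estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all limit laws for the supremum of a Gaussian process whose correlations vanish at large distances. We assume no stationarity, no local expansion of the covariance and no rate of decay. The limits are exactly the laws of $\sigma G+f(\xi)$, where $G$ is Gumbel, $\xi$ is an independent normal variable and $f$ is convex. Under Berman's condition the supremum is asymptotically Gumbel, and under power decay it has an accompanying law of polynomial accuracy. As a consequence, the Smirnov–Bickel–Rosenblatt theorem holds for projection density estimates on every sequence of spaces satisfying a volume condition. We also settle the case of Legendre polynomials of growing degree, left open by Konakov, Panov and Piterbarg.

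## 1 Introduction

Consider the supremum
$$M=\sup_{t\in T}X(t)$$
of a centred Gaussian process over a growing set $T$. Which distributions can appear as limits of $a_n(M-b_n)$?

This question has been answered for one family of processes at a time. For a stationary sequence with correlation function $r$, Berman (1964) obtained the Gumbel law under the condition $r(k)\log k\to0$. Pickands (1969) did so in continuous time, assuming also that $1-r(t)\sim C|t|^\alpha$ at zero. Non-stationary versions (Hüsler 1983; Konstant and Piterbarg 1993; Cai, Liu and Xia 2014) either keep the correlations away from one or prescribe the local behaviour of the covariance.

Other limits appear when Berman's condition fails. Mittal and Ylvisaker (1975) found the sum of a Gumbel and a normal variable when $r(k)\log k$ has a positive limit, and a normal limit when it tends to infinity regularly. Li and Muirhead (2026) extend the last result to non-stationary fields. As far as we know, the possible limits have not been identified even for stationary sequences with $r(k)\to0$. Our main theorem identifies them for arbitrary non-stationary processes with vanishing correlations.

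The need for such a theorem is felt in density estimation. Classical confidence bands rest on the Smirnov–Bickel–Rosenblatt (SBR) theorem, which gives a Gumbel limit for the maximal deviation of an estimate (Smirnov 1950; Bickel and Rosenblatt 1973). For projection estimates it was proved when the associated Gaussian process is stationary or cyclostationary (Giné and Nickl 2010; Bull 2013). Chernozhukov, Chetverikov and Kato (2014) used the bootstrap to build bands without it. Konakov, Panov and Piterbarg (2020), cited below as KPP, treated piecewise polynomials of fixed degree and constructed accompanying laws of polynomial accuracy. In their Remark 3 they leave open the expansion in a single polynomial basis of growing degree. We prove the SBR theorem, with accompanying laws, for general projection spaces, including this one.

Section 2 states the results on Gaussian processes, and Section 3 those on density estimates. The proofs occupy Section 4.

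## 2 Asymptotic behaviour of the maximum of Gaussian processes

### 2.1 Main results

For each $n$ let $X$ be a centred separable Gaussian process with $\operatorname{Var}X(t)\le1$. Suppose that its parameter set is covered by $d=d_n\to\infty$ *cells* $T_1,\dots,T_d$. The index $n$ is omitted. Put
$$u=\sqrt{2\log d},\qquad M_i=\sup_{T_i}X,\qquad c(i,k)=\sup_{s\in T_i,\,t\in T_k}|\operatorname{cov}(X(s),X(t))|,$$
$$D(r)=\max_i\#\{k:\ k=i\ \text{ or }\ c(i,k)>r\}.$$
We use the following conditions.

- **(C1)** $\max_i\mathbb EM_i=o(u)$, and $\min_i\sup_{T_i}\operatorname{Var}X\to1$.
- **(C2)** $D(r)=d^{o(1)}$ for every fixed $r>0$.
- **(C3)** $D(\varepsilon/\log d)=d^{o(1)}$ for every fixed $\varepsilon>0$.
- **(C4)** $D(d^{-b})\le d^{1/10}$ for some $b\in(0,1/10]$.

Condition (C1) says that each cell is small and has a point of almost full variance. Condition (C2) expresses that correlations vanish at large distances, and (C3) is Berman's condition.

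Throughout, $G$ has distribution function $e^{-e^{-x}}$, and $\xi$ is a standard normal variable independent of $G$.

**Theorem 1.** *Assume* (C1) *and* (C2).

*(i) There are convex functions $f_n$ such that*
$$\sup_z\big|\mathbb P\{M\le z\}-\mathbb P\{G/u+f_n(\xi)\le z\}\big|\to0.\tag{1}$$

*(ii) Every subsequential limit in law of $a_n(M-b_n)$, $a_n>0$, has the form $\sigma G+f(\xi)$ with $\sigma\ge0$ and $f$ convex. Conversely, each such law is the limit for some sequence of processes satisfying* (C1) *and* (C2).

*(iii) If* (C3) *holds, then $u(M-b_n)\Rightarrow G$ for some $b_n\sim u$.*

Theorem 1 is proved in Section 4.2.

**Remark 1.** Berman's limit corresponds to a constant $f$, and the limits of Mittal and Ylvisaker to a linear $f$. The proof shows more than (1): conditionally on all but a vanishing fraction of the variance of $X$, the supremum is asymptotically Gumbel with scale $1/u$.

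**Remark 2.** Randomly shifted Gumbel laws also occur for logarithmically correlated fields. These violate (C2) and are not covered. From that theory we borrow the perturbation of the field by a small independent copy (Biskup and Louidor 2016, building on Liggett 1978). Here there is no Markov or tree structure to control the local clusters, and Step 2 of the proof takes its place.

Convergence to the Gumbel law is slow, so we also give an accompanying law. Let $\mathcal N_i$ be the set of $k<i$ such that $\operatorname{cov}(X(s),X(t))>1/2$ for some $s\in T_i$, $t\in T_k$. Put
$$\pi_i(z)=\mathbb P\{M_i>z,\ M_k\le z\text{ for all }k\in\mathcal N_i\},\qquad\lambda(z)=\sum_i\pi_i(z).$$

**Theorem 2.** *Assume* (C1), (C2) *and* (C4), *and put $a=b/100$. Let $A(z)=e^{-\lambda(z)}$ for $z\ge(1-a)u$, and $A(z)=0$ otherwise. There is $c=c(b)>0$ such that, for large $n$,*
$$\sup_z|\mathbb P\{M\le z\}-A(z)|\le d^{-c}.$$

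The proof, in Section 4.3, follows the scheme of O'Brien (1987). Both theorems apply to $\sup|X|$ after adding the cells of $-X$.

### 2.2 Examples

1. Let $X$ be any stationary field on $\mathbb R^k$ with continuous paths, unit variance and correlation $r(t)\to0$ at infinity. Take $T=[0,n]^k$, with unit cubes as cells. Then (C1) and (C2) hold. Condition (C3) holds if $r(t)\log|t|\to0$, and (C4) holds if $r$ decays like some power. Nothing is required of $r$ near zero.

2. Let $X$ be a vector in $\mathbb R^d$ whose correlation matrix $\Sigma$ has operator norm $d^{o(1)}$, with unit variances and single coordinates as cells. Then $D(r)\le1+\|\Sigma\|^2/r^2$, so all four conditions hold. Individual correlations may be arbitrarily close to one.

3. The process studied in KPP consists of independent copies of a fixed process, which serve as cells. After normalisation all four conditions hold, whatever the set on which the variance is maximal.

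## 3 Asymptotic behaviour of the maximal deviation of projection density estimates

### 3.1 Projection estimates

Let $X_1,\dots,X_n$ be a sample from a density $p$ on a finite measure space $(E,\mu)$. Let $V_n\subset L^2(\mu)$ have an orthonormal basis $\psi_0,\dots,\psi_{N-1}$, and put
$$K(x,y)=\sum_j\psi_j(x)\psi_j(y),\qquad\hat p_n(x)=\frac1n\sum_{i=1}^nK(x,X_i),\qquad k_x=\frac{K(x,\cdot)}{\sqrt{K(x,x)}}.$$
Thus $k_x$ is a unit vector of $V_n$. The measure $\nu(dx)=K(x,x)\mu(dx)/N$ is a probability measure. The suprema below are assumed measurable. We fix $C_0,\gamma>0$ and $\kappa\in(0,1)$, and assume the following.

- **(A1)** $\nu\{y:\|k_y-k_x\|\le\varepsilon\}\ge\varepsilon^\gamma/(C_0N)$ for all $x\in E$ and $0<\varepsilon\le1$.
- **(A2)** $n^\kappa\le K(x,x)\le n^{1-\kappa}$ for all $x\in E$.

For instance, (A1) holds if $K(x,x)\ge cN$, balls of small radius $h$ in $E$ have measure at least $ch^\gamma$, and $x\mapsto k_x$ is Lipschitz with constant $CN^{1/\gamma}$. No decay of $K(x,y)$ is imposed. The decay needed for (C2)–(C4) will follow from the projection property.

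Fix $q>0$, and let $\mathcal P_n$ be the class of densities with $q\le p\le1/q$ such that, for all $x$,
$$\|(p-p(x))k_x\|\le n^{-\kappa},\qquad\sqrt n\,|\mathbb E\hat p_n(x)-p(x)|\le n^{-\kappa}\sqrt{K(x,x)}.\tag{2}$$
The first inequality is a smoothness condition, and the second is the usual undersmoothing. We study
$$\Delta_n(x)=\frac{\sqrt n\,(\hat p_n(x)-p(x))}{\sqrt{p(x)K(x,x)}},\qquad\mathcal T_n=\sup_x|\Delta_n(x)|.$$
In this section $c,C>0$ depend only on $C_0,\gamma,\kappa,q$ and $\mu(E)$.

### 3.2 Relation to Gaussian processes

Let $g$ be a standard Gaussian vector in $V_n$, and put $\Upsilon(x)=\langle k_x,g\rangle$.

**Proposition 1.** *Assume* (A1) *and* (A2). *For every $p\in\mathcal P_n$ and every weight $w:E\to[1/n,1]$,*
$$\sup_z\big|\mathbb P\{\sup w|\Delta_n|\le z\}-\mathbb P\{\sup w|\Upsilon|\le z\}\big|\le Cn^{-c}.$$

This follows from known high-dimensional central limit theorems; see Section 4.4. We do not optimise $c$. The sharper bounds of Lopes and Masini (2026) and Chernozhukov et al. (2026) could be used for that purpose.

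### 3.3 Limit theorem and accompanying laws

**Theorem 3.** *Assume* (A1) *and* (A2). *Then $\pm\Upsilon$ satisfies* (C1)–(C4) *for a family of $d\asymp N$ cells. Consequently:*

*(i) there are numbers $b_n$, depending only on $V_n$, such that*
$$\sup_{p\in\mathcal P_n}\sup_x\Big|\mathbb P\big\{\sqrt{2\log N}\,(\mathcal T_n-b_n)\le x\big\}-e^{-e^{-x}}\Big|\to0;$$

*(ii) the function $A$ of Theorem 2, computed for $\pm\Upsilon$, satisfies*
$$\sup_{p\in\mathcal P_n}\sup_z|\mathbb P\{\mathcal T_n\le z\}-A(z)|\le Cn^{-c}.$$

The proof is in Section 4.4. If $A(z)=1-\alpha$, solving $|\Delta_n(x)|\le z$ for $p(x)$ gives a band whose coverage is $1-\alpha+O(n^{-c})$ uniformly over $\mathcal P_n$. The critical value $z$ depends neither on $p$ nor on the data. In general $b_n$ and $\lambda$ have no closed form, but in the next example they do.

### 3.4 Legendre polynomials of growing degree

Let $E=[-1,1]$ with Lebesgue measure, and let $V_n$ consist of the polynomials of degree less than $N$. Besides $\mathcal T_n$, consider the statistic of KPP,
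$$\mathcal D_n=\sup_x|\hat p_n(x)-p(x)|/\sqrt{p(x)}.$$

**Theorem 4.** *Let $n^\kappa\le N\le n^{1/2-\kappa}$. Let $p\ge q$ have Lipschitz constant at most $1/q$ and lie within uniform distance $n^{-1/2-\kappa}$ of $V_n$. Then:*

*(i)*
$$\sup_{z\ge0}\Big|\mathbb P\{\mathcal T_n\le z\}-\exp\Big(-\frac N{\sqrt3}\,e^{-z^2/2}\Big)\Big|\le Cn^{-c};$$

*(ii) $\sqrt{2n}\,\mathcal D_n/N$ converges in law to the maximum of two independent copies of*
$$\sup_{s\ge0}\Big|\int_0^1\sqrt{2v}\,J_0(sv)\,dW(v)\Big|,$$
*where $J_0$ is the Bessel function and $W$ is a Brownian motion.*

The proof is in Section 4.5. Thus the SBR theorem fails for $\mathcal D_n$, which is governed by the two endpoints. It holds once the deviation is divided by $\sqrt{K(x,x)}$.

## 4 Proofs

### 4.1 Known facts

We write $\Phi,\varphi$ for the standard normal distribution function and density, and "w.h.p." for "with probability tending to one". Besides the inequalities of Slepian, Sudakov–Fernique and Dudley, we use the facts below. In (F1) and (F2), $Y$ is the supremum of a Gaussian process with arbitrary means and variances at most $\sigma^2$.

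**(F1)** Each tail of $Y-\mathbb EY$ is at most $e^{-x^2/(2\sigma^2)}$. The maximum of $k$ such variables has mean at most $\max\mathbb EY+\sigma\sqrt{2\log k}$ (Adler and Taylor 2007).

**(F2)** The function $h(z)=\Phi^{-1}(\mathbb P\{Y\le z\})$ is concave (Ehrhard 1983), and $h'\ge1/\sigma$ by Gaussian isoperimetry. So, if $y$ is the median and $z>y$,
$$h(z)\ge(z-y)/\sigma,\qquad h'(z)\le h(z)/(z-y).$$
Concavity holds for every convex function of a Gaussian vector. Such a variable is therefore distributed as $f(\xi)$, with $f$ convex and non-decreasing.

**(F3)** Let $g_c$ be a copy of a standard Gaussian vector $g$ having correlation $c$ with it. For Lipschitz $F_1,F_2$ and $\rho\in[0,1]$ (see Chatterjee 2014),
$$\operatorname{cov}(F_1(g),F_2(g_\rho))=\int_0^\rho\mathbb E\langle\nabla F_1(g),\nabla F_2(g_c)\rangle\,dc.$$

**(F4)** Consider centred vectors in $\mathbb R^k$, $k\ge3$, with variances in $[1/2,2]$, and compare their probabilities of rectangles.

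- A normalised sum of $n$ i.i.d. vectors with coordinates bounded by $B$ is within $C(B^2\log^5(kn)/n)^{1/4}$ of its Gaussian counterpart.
- Two Gaussian vectors whose covariances differ entrywise by at most $\varepsilon$ are within $C\sqrt\varepsilon\log k$ of each other.
- Moving all faces of a rectangle by $\varepsilon$ changes its Gaussian probability by at most $C\varepsilon\sqrt{\log k}$.

The first two statements are Theorem 2.1 and Proposition 2.1 of Chernozhukov et al. (2022). The third is due to Nazarov (2003).

Applying (F1) to $X(s)+X(t)$ gives a bound that we use three times. If $z\ge m_0:=\max_i\mathbb EM_i$ and $\rho\ge0$, then
$$\mathbb P\{\exists s\in T_i,\,t\in T_k:\ \operatorname{cov}(X(s),X(t))\le\rho,\ X(s)\ge z,\ X(t)\ge z\}\le e^{-(z-m_0)^2/(1+\rho)}.\tag{3}$$
The same holds when $X(t)$ is taken from a correlated copy of $X$.

### 4.2 Proof of Theorem 1

Replacing the cells by large finite subsets preserves the conditions and changes $M$ by $o_P(1/u)$. This is harmless, because $G/u+f(\xi)$ has density at most $u$. So let $T$ be a finite subset of the unit ball of a Euclidean space, with $X(t)=\langle t,g\rangle$. Let $t^*$ be the point of maximum.

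**Step 1. Decomposition into blocks.** By (F1), $\mathbb EM\le u+o(u)$. For fixed $r$ we can select $d/D(r)$ points with variances $1-o(1)$ and mutual covariances at most $r$. The Sudakov–Fernique inequality then gives $\mathbb EM\ge(\sqrt{1-r}-o(1))u$. Hence $M=u+o_P(u)$.

By a diagonal argument, choose $r\to0$, $\delta=o(r)$ with $\delta u\to\infty$, and $\eta\le r$ such that, with $D=D(\eta)$,
$$\max_i\mathbb EM_i\le\delta u,\qquad\log D\le\delta^2u^2,\qquad|M-u|\le\delta u\ \text{ w.h.p.}$$
For part (i) we take $\eta=r$. For part (iii), condition (C3) allows us to take $\eta u^2\to0$. Call cells $i,k$ *adjacent* if $i=k$ or $c(i,k)>\eta$. By (F1),
$$\text{the supremum of $X$ over any $D$ cells has mean at most }3\delta u.\tag{4}$$

Put $\alpha=r/10$. Write $X=\sqrt{1-\alpha}\,X^\circ+\sqrt\alpha\,Z$, where $X^\circ$ and $Z$ are independent copies of $X$, and let
$$\Gamma=\{t:X^\circ(t)\ge(1-\alpha)u\}.$$
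Then w.h.p. the following hold:

(a) $t^*\in\Gamma$;

(b) any $s,t\in\Gamma$ lying in adjacent cells satisfy $\langle s,t\rangle>1-r$ (this includes $s=t$);

(c) $\Gamma$ meets at most $d^{3\alpha}$ cells.

To see (a), write
$$X^\circ=\sqrt{1-\alpha}\,X+\sqrt\alpha\,Z^\circ,\tag{5}$$
where $Z^\circ$ is a copy of $X$ independent of $X$. This gives $X^\circ(t^*)=\sqrt{1-\alpha}\,M+O_P(1)$. By (3), property (b) fails with probability at most
$$dD\cdot d^{-(1-\alpha-\delta)^2/(1-r/2)}\le d^{-r/4}\to0.$$
The expected number of cells meeting $\Gamma$ is at most $d^{2\alpha+2\delta}$, which gives (c).

On the event (b), any two points of $\Gamma$ have $\langle s,t\rangle>1-r$ or $|\langle s,t\rangle|\le\eta$. The first relation implies $|s-t|^2\le2r$, so for small $r$ it is an equivalence relation. Call its classes *blocks*. Each block meets at most $D$ cells, and each cell meets at most one block.

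Let $\mathbb P^\circ$ and $\mathbb E^\circ$ denote conditioning on $X^\circ$, on the event that (b) and (c) hold and $\Gamma\ne\emptyset$. For a block $B$, let $M_B=\max_BX$, attained at $t_B$. Let $B^*$ be the block with the largest $M_B$. By (a), $t_{B^*}=t^*$ w.h.p.

**Step 2. A small perturbation gains nothing inside the winning block.** Fix $L\ge1$, and put $\tau=L/u^2$ and $\theta=\tau/\alpha$. Split $Z=\sqrt{1-\theta}\,Z'+\sqrt\theta\,Y$ into independent copies. Then
$$X=X'+\sqrt\tau\,Y,$$
where $X'$ is measurable with respect to $\mathcal G=\sigma(X^\circ,Z')$. Let $s_B$ maximise $X'$ on $B$. Comparing the values of $X$ and $X'$ at $t_B$ and $s_B$ shows that $Y(t_B)\ge Y(s_B)$. We claim that
$$Y(t_{B^*})-Y(s_{B^*})\to0\quad\text{in probability.}\tag{6}$$

Choose points $v_B\in B$ depending only on $X^\circ$. For $\beta>0$ put $w_B=e^{\beta M_B}/\sum_{B'}e^{\beta M_{B'}}$. Gaussian integration by parts, in $Y$ and in $Z$ respectively, gives
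$$\mathbb E^\circ\sum_Bw_BY(s_B)=\beta\sqrt\tau\;\mathbb E^\circ\sum_{\{B,B'\}}w_Bw_{B'}\langle s_B-s_{B'},t_B-t_{B'}\rangle,$$
$$\mathbb E^\circ\sum_Bw_BZ(v_B)=\beta\sqrt\alpha\;\mathbb E^\circ\sum_{\{B,B'\}}w_Bw_{B'}\langle v_B-v_{B'},t_B-t_{B'}\rangle,$$
where the sums on the right run over unordered pairs of distinct blocks. All the inner products lie in $[2-4r,2+2r]$. Comparing the two identities and letting $\beta\to\infty$, we get
$$\mathbb E^\circ Y(s_{B^*})\ge(1-3r)\sqrt\theta\;\mathbb E^\circ Z(v_{B^*}).$$
Since $Y-\sqrt\theta Z$ is independent of $(X^\circ,Z)$, we also have $\mathbb E^\circ Y(t_{B^*})=\sqrt\theta\,\mathbb E^\circ Z(t_{B^*})$. Therefore
$$\mathbb E^\circ[Y(t_{B^*})-Y(s_{B^*})]\le\sqrt\theta\Big(\mathbb E^\circ\max_B\max_{t\in B}\big(Z(t)-Z(v_B)\big)+3r\,\mathbb E^\circ\max_BZ(v_B)\Big).$$
The increments $Z(t)-Z(v_B)$ have variance at most $2r$, and there are at most $d^{3\alpha}$ blocks. By (F1) and (4), the bracket is at most $(3\delta+\sqrt{6r\alpha}+3r\sqrt{3\alpha})u$. As $\sqrt\theta=\sqrt{L/\alpha}/u$, the right-hand side tends to zero. This proves (6).

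**Step 3. Reduction to independent variables.** The process $Y-\sqrt\tau X$ is independent of $X$. Moreover $\sqrt\tau M\to\sqrt L$ and $|t^*|\to1$ in probability. With (6), this yields
$$Y(t^*)\Rightarrow\sqrt L+\xi,\qquad Y(s_{B^*})\Rightarrow\sqrt L+\xi.\tag{7}$$

Order the blocks by decreasing $X'(s_B)$. Denote the corresponding points by $s_1,s_2,\dots$, and put $x_j=uX'(s_j)$. Let $k\to\infty$ slowly, and let $j$ run over the first $k$ blocks, or over all blocks if there are fewer.

Given $\mathcal G$, the covariance matrix of $(Y(s_j))_j$ differs from the identity by at most $r$ in each entry. If $k$ grows slowly enough, we can thus construct i.i.d. standard normal variables $\xi_j$, independent of $\mathcal G$, such that w.h.p. $\xi_j=Y(s_j)$ for all $j$.

W.h.p. $B^*$ is among the first $k$ blocks. Otherwise $X'(s_j)\ge X'(t^*)$ and $X(s_j)\le X(t^*)$ for all $j\le k$. Then $\max_{j\le k}Y(s_j)\le Y(t^*)$, and by (7) this has vanishing probability.

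Let $W=\max_j(x_j+\sqrt L\,\xi_j)$, attained at the index $J$. By (6),
$$0\le uM-\big(uX'(s_{B^*})+\sqrt L\,Y(s_{B^*})\big)\le\sqrt L\,\big(Y(t^*)-Y(s_{B^*})\big)=o_P(1)\quad\text{w.h.p.}$$
The difference of any two terms in $W$ has conditional density at most one. So, for slowly growing $k$, the gap between the two largest terms exceeds this error w.h.p., and $J$ is the index of $B^*$. Hence
$$uM=W+o_P(1),\qquad\xi_J\Rightarrow\sqrt L+\xi.\tag{8}$$

**Step 4. Proof of (i).** Put $z_j=(x-x_j)/\sqrt L$. Given $\mathcal G$, the distribution function of $W$ is $F(x)=\prod_j\Phi(z_j)$. The conditional density of $W$ on $\{J=j\}$ is
$$g_j(x)=F(x)\frac{\varphi(z_j)}{\sqrt L\,\Phi(z_j)}.$$
With $R=\Phi\log(1/\Phi)/\varphi$, we have $F'=\sum_jg_j$ and $F\log(1/F)=\sum_jg_j\sqrt L\,R(z_j)$. Therefore
$$\mathbb E\int|F'-F\log(1/F)|\,dx\le\mathbb E|1-\sqrt L\,R(\xi_J)|.\tag{9}$$

The function $R$ is continuous, $R(z)\le C(1+\max(-z,0))$, and $zR(z)\to1$ as $z\to+\infty$. Since $x_1\ge x_J$, we have $\xi_J\ge\xi_1$, so $R(\xi_J)$ is uniformly integrable. By (8), the right-hand side of (9) converges to $\mathbb E|1-\sqrt L\,R(\sqrt L+\xi)|$. This limit tends to zero as $L\to\infty$.

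Now let $L\to\infty$ slowly with $n$, so that the integral in (9) tends to zero in probability. The increasing function $H=-\log\log(1/F)$ satisfies $H'=F'/(F\log(1/F))$. Thus $\int_{\{|H|\le A\}}|H'-1|\to0$ in probability for each fixed $A$. If $H(m)=0$, it follows that $F(m+x)\to e^{-e^{-x}}$ uniformly in $x$, in probability. By (8), the conditional law of $uM-m$ given $\mathcal G$ has the same limit.

The conditional law of $M$ given $\mathcal G$ depends only on $X'$. Its $e^{-1}$-quantile is $S(X')$, where
$$S(y)=\inf\big\{z:\ \mathbb P\{\max_t(y(t)+\sqrt\tau\,Y(t))\le z\}\ge e^{-1}\big\}.$$
Hence $uS(X')-m\to0$ in probability. So $M$ is within $o(1)$, in Kolmogorov distance, of $S(X')+G/u$ with $G$ independent of $X'$. By the log-concavity of Gaussian measure, the probability defining $S$ is log-concave in $(y,z)$. Therefore $S$ is convex, and (F2) gives (1), with non-decreasing $f_n$.

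**Step 5. Proof of (ii).** Suppose that $a_n(M-b_n)$ converges in law. By (1), $a_n/u$ is bounded and the variables $a_n(f_n(\xi)-b_n)$ are tight. The monotone convex functions $a_n(f_n-b_n)$ are then locally bounded, so they converge along a subsequence. This gives the stated form of the limit.

For the converse, first let $f(y)=\max_l(a_ly+c_l)$ be a finite maximum. After subtracting a constant from $f$ we may assume that $c_l<-a_l^2$. Take i.i.d. standard normal variables $\xi,\xi_1,\dots,\xi_d$, and let the $i$-th cell consist of
$$X(i,l)=(1+c_l/u^2)\,\xi_i+a_l\xi/u.$$
For large $d$ the variances are at most one, and (C1) and (C2) hold. Since $\max_i\xi_i=b_n+G/u+o_P(1/u)$ with $b_n\sim u$, we get $u(M-b_n)\Rightarrow G+f(\xi)$. Scaling and a diagonal argument give every $\sigma\ge0$ and every convex $f$.

**Step 6. Under (C3), the supremum is conditionally Gumbel given $X^\circ$.** Now $\eta u^2\to0$. Put $a_B=\sqrt{1-\alpha}\max_BX^\circ$, and let $\mathcal B$ be the family of blocks with
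$$|a_B-(1-\alpha)u|\le5\delta u.$$
W.h.p. $B^*\in\mathcal B$. The lower bound on $a_{B^*}$ follows from (5) at $t^*$. For the upper bound, note that $B^*$ lies in the cells adjacent to a cell containing $t^*$. These cells are determined by $X$, so (4) applies to $Z^\circ$ in (5). Thus $M$ equals $M^\flat:=\max_{B\in\mathcal B}M_B$ w.h.p.

For $B\in\mathcal B$ let $q_B(z)=\mathbb P^\circ\{M_B>z\}$ and $h=\Phi^{-1}(1-q_B)$. By (4), the conditional median of $M_B$ is $a_B+O(\delta u)$. Considering a single point of $B$ gives $h(z)\le(z-a_B)/\sqrt{\alpha(1-r)}$ for $z\ge a_B$. Write $z=(1-\alpha)u+y\alpha u$ with $y\in[1/2,2]$. Then (F2) gives, uniformly in $y$ and $B$,
$$h(z)\sim y\sqrt\alpha\,u,\qquad h'(z)\sim1/\sqrt\alpha,\qquad-q_B'(z)/q_B(z)\sim yu.\tag{10}$$
Let $I=[u-3\delta u,\,u+3\delta u]$. For $z\in I$ we deduce that
$$q_B(z-v)\le e^{4uv}q_B(z)\quad\text{for all }v\ge0.\tag{11}$$
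For $v\le\alpha u/3$ this follows from (10). For larger $v$ it follows from $q_B(z)\ge e^{-\alpha u^2}$.

Given $X^\circ$, let $\widetilde M_B$ be independent copies of the $M_B$, and put $\widetilde M=\max_{\mathcal B}\widetilde M_B$. Then $\mathbb P^\circ\{\widetilde M\le z\}=e^{-\Lambda(z)}$, where $\Lambda=-\sum_{\mathcal B}\log(1-q_B)$. By (10),
$$(\log\Lambda)'\sim-u\quad\text{uniformly on }I.\tag{12}$$

Let $\xi_0$ and $\xi_B$ be new independent standard normal variables. Covariances between different blocks lie in $[-\eta,\eta]$. Slepian's inequality therefore gives the conditional stochastic orderings
$$M^\flat+\sqrt\eta\,\xi_0\preceq\max_{\mathcal B}(\widetilde M_B+\sqrt\eta\,\xi_B),\qquad\widetilde M+\sqrt\eta\,\xi_0\preceq\max_{\mathcal B}(M_B+\sqrt\eta\,\xi_B).$$
Fix $\varepsilon>0$ and let $z\in I$. In either family, consider the event that some block has maximum at most $z-\varepsilon/u$ before $\sqrt\eta\,\xi_B$ is added and more than $z$ afterwards. By (11), its probability is at most
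$$\Lambda(z)\,\mathbb E\big[e^{4u\sqrt\eta\,\xi};\ u\sqrt\eta\,\xi>\varepsilon\big]=o(1)\Lambda(z).$$
Consequently,
$$\mathbb P^\circ\{M^\flat>z+\varepsilon/u\}\le\mathbb P^\circ\{\widetilde M>z-\varepsilon/u\}+o(1)(1+\Lambda(z)),\tag{13}$$
and the same holds with $M^\flat$ and $\widetilde M$ interchanged.

Distinct blocks meet distinct cells, and $\sum_i\mathbb P\{M_i>u+2\delta u\}\to0$ by (F1). So $\Lambda(u+2\delta u)\to0$ in probability. Also $\Lambda(u-2\delta u)>1$ w.h.p., since otherwise (12) and (13) would contradict the fact that $M\ge u-\delta u$ w.h.p.

Thus w.h.p. $\Lambda(m)=1$ for some $m=m(X^\circ)$ with $|m-u|\le2\delta u$. By (12) and (13), the conditional law of $u(M-m)$ given $X^\circ$ converges in probability to that of $G$.

**Step 7. The centring is deterministic.** Let $b_n$ be a median of $m$, so that $b_n=u+O(\delta u)$. Let $\omega_0$ be smooth, non-decreasing and non-constant, with compactly supported derivative. Put $\omega(z)=\omega_0(u(z-b_n))$. By (F3),
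$$\operatorname{Var}\mathbb E[\omega(M)\mid X^\circ]=\int_0^{1-\alpha}\mathbb E\big[\omega'(M)\,\omega'(M^{c})\,\langle t^*,t^*_c\rangle\big]\,dc,$$
where $M^c$ and $t^*_c$ refer to a $c$-correlated copy of $X$.

Non-adjacent cells contribute at most $Cu^2\eta\to0$. For adjacent cells, (3) with $\rho=1-\alpha$ bounds the contribution by
$$Cu^2\,dD\,d^{-(1-O(\delta))/(1-\alpha/2)}\le Cu^2d^{-\alpha/4}\to0.$$
So the variance tends to zero.

By Step 6, $\mathbb E[\omega(M)\mid X^\circ]=\chi(u(m-b_n))+o_P(1)$, where $\chi(y)=\mathbb E\omega_0(y+G)$ is continuous and strictly increasing. Since $u(m-b_n)$ has median zero, it tends to zero in probability. This proves (iii). ∎

### 4.3 Proof of Theorem 2

By monotone approximation, keeping the sets $\mathcal N_i$ fixed, we may assume that $T$ is finite. Since $\mathbb EM\sim u$, (F1) gives $\mathbb P\{M\le(1-a)u\}\le d^{-a^2/2}$. So let $z\ge(1-a)u$, and put $p_0=d^{-1+3a}$.

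By (F1), $\mathbb P\{M_i>z-1\}\le p_0$. Let $y=o(u)$ be the median of $M_i$. By (F2), the density of $M_i$ at a point $x\ge z-1$ is at most
$$\frac{h(x)\varphi(h(x))}{x-y}\le\varphi(x-y)\le p_0.$$

Fix $i$, and put $V=\mathcal N_i\cup\{i\}$. Let $O$ be the set of $k<i$ outside $\mathcal N_i$ such that $c(k,l)>d^{-b}$ for some $l\in V$. Let $F$ consist of the remaining $k<i$. Then $|V|=d^{o(1)}$ and $|O|\le d^{1/10+o(1)}$. Write $M_U=\max_{k\in U}M_k$, and let $\Omega_i=\{M_k\le z\text{ for all }k\le i\}$. We estimate $\mathbb P(\Omega_{i-1})-\mathbb P(\Omega_i)=\mathbb P(\{M_i>z\}\cap\Omega_{i-1})$ in three steps.

**Step 1.** Drop the constraints with $k\in O$. By (3) with $\rho=1/2$, the error is at most $|O|d^{-4/3+3a}$. What remains is
$$\mathbb P\{M_V>z,\,M_F\le z\}-\mathbb P\{M_{\mathcal N_i}>z,\,M_F\le z\}.$$

**Step 2.** Let $U$ be $V$ or $\mathcal N_i$, and put $\varepsilon=d^{-b/3}$. Bound the indicator of $(z,\infty)$ above and below by linear ramps $\omega$ of width $\varepsilon$. By (F3),
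$$|\operatorname{cov}(\omega(M_U),\omega(M_F))|\le\varepsilon^{-2}d^{-b}|V|p_0.$$
The ramps change the expectations by at most $|V|p_0\varepsilon$ for $M_U$, and by at most $dp_0\varepsilon$ for $M_F$. Hence the expression in Step 1 equals $\pi_i\,\mathbb P\{M_F\le z\}$ up to an error $d^{-1+6a-b/3+o(1)}$.

**Step 3.** Replace $\mathbb P\{M_F\le z\}$ by $\mathbb P(\Omega_{i-1})$. The error is at most $p_0^2(|V|+|O|)$.

Thus $\mathbb P(\Omega_i)=(1-\pi_i)\mathbb P(\Omega_{i-1})+e_i$ with $\sum_i|e_i|\le d^{-b/4}$. Finally, $\prod_i(1-\pi_i)$ differs from $e^{-\lambda}$ by at most $dp_0^2$. ∎

### 4.4 Proofs of Proposition 1 and Theorem 3

By (A1), an $\varepsilon$-separated subset of $\{k_x\}$ has at most $C_0N(2/\varepsilon)^\gamma$ points. By (A2), $\log N\asymp\log n$.

**Proof of Proposition 1.** Put
$$\zeta_i(x)=\frac{k_x(X_i)-\langle p,k_x\rangle}{\sqrt{p(x)}},\qquad S(x)=n^{-1/2}\sum_i\zeta_i(x).$$
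By (2), $\Delta_n=S+O(n^{-\kappa})$. By (A2) and (2), $|\zeta_i|\le Cn^{(1-\kappa)/2}$ and $|\langle p,k_x\rangle|\le Cn^{-\kappa/2}$.

By (2) again, $\langle k_x,pk_y\rangle$ is within $n^{-\kappa}$ of both $p(x)\langle k_x,k_y\rangle$ and $p(y)\langle k_x,k_y\rangle$. Hence
$$\operatorname{cov}(S(x),S(y))=\langle k_x,k_y\rangle+O(n^{-\kappa}).$$

Choose $E'\subset E$ of size at most $n^C$ such that every $x$ has some $x'\in E'$ with
$$\|k_x-k_{x'}\|+|p(x)-p(x')|+|w(x)-w(x')|\le n^{-4}.$$
We have $|S|\le Cn$, and $\|g\|\le n$ outside an event of probability $C/n$. Outside that event,
$$w(x)|\Delta_n(x)|=w(x')\big(|S(x')|+O(n^{-\kappa})\big),\qquad w(x)|\Upsilon(x)|=w(x')\big(|\Upsilon(x')|+O(n^{-\kappa})\big).$$
So the two events to be compared are enclosed between rectangles for $S$ and $\Upsilon$ on $E'$, with faces at $\pm z/w(x')+O(n^{-\kappa})$. The three statements of (F4) finish the proof. ∎

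**Proof of Theorem 3.** Write $\rho(x,y)=\langle k_x,k_y\rangle$. The projection property gives
$$\int\rho(x,y)^2\,\nu(dy)=\frac1N.\tag{14}$$
Take an $\varepsilon$-separated set of points $y$ with $|\rho(x,y)|\ge r\ge\varepsilon$. The balls of radius $\varepsilon/2$ around these points are disjoint, and $|\rho(x,\cdot)|\ge r/2$ on them. By (A1) and (14),
$$\text{such a set has at most }C\varepsilon^{-\gamma}r^{-2}\text{ points.}\tag{15}$$

Cover $\{k_x\}$ by the balls of radius $1/2$ centred at a maximal $1/2$-separated set. There are at most $CN$ of them. There are at least $N/2$, since each has $\nu$-measure at most $2/N$ by (14). These balls and their negatives are the cells.

By (15), each cell has an $\varepsilon$-net of size $C\varepsilon^{-\gamma}$. Dudley's bound gives $\mathbb EM_i\le C$, so (C1) holds.

To bound $D(r)$, take an $r/4$-net of a given cell. It has at most $Cr^{-\gamma}$ points. For each of them, say $x$, the set $\{y:|\rho(x,y)|>3r/4\}$ has an $r/4$-net of size $Cr^{-2-\gamma}$. By (15), each point of this second net lies within $3/4$ of at most $C$ centres. Hence
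$$D(r)\le Cr^{-2-2\gamma},$$
which gives (C2)–(C4). Now combine Theorems 1(iii) and 2 with Proposition 1 for $w=1$. ∎

### 4.5 Proof of Theorem 4

Write $x=\cos\theta$, and let $\psi_j=\sqrt{j+1/2}\,P_j$ be the normalised Legendre polynomials. We use the following classical estimates, valid for $j\le N$ (Szegő 1975, Theorems 7.32.2 and 8.21.13; Mastroianni and Totik 2000):
$$K(x,x)\asymp\frac N{\sin\theta+1/N},\qquad\psi_j^2+N^{-2}(\partial_\theta\psi_j)^2\le\frac C{\sin\theta+1/N},\tag{16}$$
$$\sqrt{\sin\theta}\,\psi_j(\cos\theta)=\sqrt{2/\pi}\,\cos\big((j+\tfrac12)\theta-\tfrac\pi4\big)+O\Big(\frac1{(j+1)\sin\theta}\Big).\tag{17}$$

**Step 1. The assumptions.** By (16), $\theta\mapsto k_x$ is $CN$-Lipschitz, and a $\theta$-interval of length $c\varepsilon/N$ has $\nu$-measure at least $c'\varepsilon^2/N$. This gives (A1). Also $cN\le K(x,x)\le K(1,1)=N^2/2$.

The Christoffel–Darboux formula and (16) give
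$$\|(\cdot-x)k_x\|^2\le\frac{\psi_N(x)^2+\psi_{N-1}(x)^2}{K(x,x)}\le\frac CN.$$
The bias at $x$ is at most $n^{-1/2-\kappa}(1+\sqrt{2K(x,x)})$. So (A2) and (2) hold for large $n$ with a smaller $\kappa$, and Proposition 1 applies.

**Step 2. Proof of (i).** Choose $\theta_0\asymp N^{-1/4}$ such that $\ell=N(\pi-2\theta_0)$ is an integer. Summing (17) over $j$ gives, for $\theta,\theta'\in[\theta_0,\pi-\theta_0]$,
$$\langle k_x,k_{x'}\rangle=\frac{\sin N(\theta-\theta')}{N(\theta-\theta')}+O(N^{-1/2}).$$
Let $Y$ be the stationary process with covariance $\sin t/t$. Apply (F4) on a grid of mesh $N^{-4}$. It shows that the supremum of $|\Upsilon|$ over this range of $\theta$ is within $N^{-c}$, in Kolmogorov distance, of $\sup_{[0,\ell]}|Y|$.

Apply Theorem 2 to $\pm Y$ with unit intervals as cells. Here $D(r)\le C/r$, and $\mathcal N_i$ consists of the two preceding cells of the same sign. The Rice method gives, for fixed $l$ and some $\chi>0$ (Piterbarg 1996; Azaïs and Wschebor 2009, Chapter 4),
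$$\mathbb P\{\max_{[0,l]}Y>z\}=1-\Phi(z)+\frac l{2\pi\sqrt3}\,e^{-z^2/2}+O(e^{-(1+\chi)z^2/2}).$$
Except for the first cells, $\pi_i$ is the difference of these probabilities for $l=3$ and $l=2$. Hence, for $z\ge(1-a)u$,
$$\lambda(z)=\frac N{\sqrt3}\,e^{-z^2/2}\big(1+O(N^{-c})\big).$$

The two omitted ranges of $\theta$ are covered by $O(N^{3/4})$ intervals of length $1/N$. By (F1), $|\Upsilon|$ exceeds $(1-a)u$ there with probability at most $N^{-1/4+3a}$. For $z<(1-a)u$ both terms in (i) are polynomially small. This proves (i).

**Step 3. Proof of (ii).** Take $w(x)=\sqrt{2K(x,x)}/N$, so that $\sqrt{2n}\,\mathcal D_n/N=\sup w|\Delta_n|$. By Proposition 1, it suffices to study the suprema of the absolute values of
$$\Upsilon_\pm(s)=\frac{\sqrt2}N\sum_{j<N}(\pm1)^j\psi_j(\cos(s/N))\,\xi_j,\qquad0\le s\le\pi N/2,$$
where the $\xi_j$ are i.i.d. standard normal.

By the Mehler–Heine formula (Szegő 1975, Theorem 8.1.1), $P_j(\cos(s/N))-J_0(js/N)\to0$ uniformly for $j<N$ and bounded $s$. So the covariance of each process converges to $\int_0^12vJ_0(sv)J_0(s'v)\,dv$. The cross-covariance is an alternating Riemann sum and converges to zero.

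By (16), $\Upsilon_\pm(s)$ and their derivatives have variance at most $C/(1+s)$. This gives tightness on bounded intervals. It also gives $\mathbb E\sup_{[k,k+1]}|\Upsilon_\pm|^4\le Ck^{-2}$, and the limit processes inherit this bound. The range $s\ge R$ is therefore negligible as $R\to\infty$, uniformly in $N$, and (ii) follows. ∎
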